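\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\diam}{diam}

\title[Eigenvalues of buildings with values in NPC spaces]{The first eigenvalue of a spherical building with values in an NPC space}
\author{Claude}
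\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Tits building of an irreducible symmetric space of rank $r\geq 2$ has first eigenvalue $r-1$ with values in every NPC space. This is the critical value both for the Lipschitz regularity of harmonic maps from polyhedra and for Garland's rigidity method. Nothing is assumed about the dimension or the tangent cones of the target. As an application, for an action of a higher rank simple Lie group on an NPC space, a pair of nearest fixed points of two suitable compact subgroups extends to a flat Euclidean alcove of dimension $r$. The main tool is a linearization theorem for actions of compact Lie groups on NPC spaces. For finite projective planes we obtain a weaker bound, which gives the H\"older exponent $0.86$ for harmonic maps from $\tilde A_2$ buildings to small balls in CAT(1) spaces.
\end{abstract}

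\maketitle

\section{Introduction}

Near a vertex of a polyhedron, the behavior of a harmonic map is governed by an eigenvalue problem on the link. If $N$ is the link and $Y$ is an NPC (that is, complete CAT(0)) space, the relevant number is
\begin{equation}\label{rayleigh}
\lambda_1(N,Y)=\inf_f\frac{\int_N|\nabla f|^2}{\inf_{Q\in Y}\int_N d^2(f,Q)},
\end{equation}
where $f:N\to Y$ ranges over the non-constant maps of finite energy. Consider a polyhedron of dimension $r$. Daskalopoulos and Mese \cite{DM} showed that the inequality $\lambda_1\geq r-1$, with values in the tangent cones of an NPC target, gives Lipschitz control at the vertex. Breiner, Fraser, Huang, Mese, Sargent and Zhang \cite{BFHMSZ} extended this criterion to CAT(1) targets. A discrete form of the same condition drives the nonlinear versions of Garland's method \cite{garland} due to Wang \cite{wang}, Gromov \cite{gromov} and Izeki--Nayatani \cite{IN}.

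The difficulty is to verify the condition. The number $\lambda_1(N,Y)$ can be smaller than the scalar eigenvalue by an arbitrarily large factor \cite{kondo}. The links that matter for superrigidity are spherical buildings, and for these there is no room to spare: the inclusion of a building into its own cone already has Rayleigh quotient $r-1$. One therefore needs a sharp inequality, which is a central problem in \cite{IN} and in Pansu's account \cite{pansu}. The answer is known for cycles \cite{pansu}. For thick irreducible buildings, the available estimates either restrict the tangent cones of $Y$, as in \cite{IN}, or lose a constant, as do those that come from Wirtinger's inequality \cite{gromov,IKN}.

In this paper we solve the problem for the buildings of real Lie groups. Let $G$ be a connected simple real Lie group with finite center and real rank $r\geq2$, and let $K$ be a maximal compact subgroup. Let $\Delta$ be the Tits building of $G/K$, with its Tits metric and its natural $K$-invariant measure (see Definition \ref{energydef}). Our main results are the following.

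\begin{theorem}[First Eigenvalue]\label{main}
For every NPC space $Y$ with more than one point,
\[
\lambda_1(\Delta,Y)=r-1.
\]
\end{theorem}

There is a companion inequality for maps defined only on the vertices of $\Delta$, Proposition \ref{angle}. For $G=SL_3(\R)$ it says that every $L^2$ map $f:\R P^2\to Y$ satisfies
\[
\Var(f)\leq \frac43\int\Var(f|_\ell)\,d\ell,
\]
where $\ell$ ranges over the projective lines and $\Var$ is the mean squared distance to the center of mass. The constant $\frac43$ is already optimal for $Y=\R$. This inequality also determines the nonlinear eigenvalue of some familiar manifolds.

\begin{corollary}\label{grass}
Let $\fg=\fk\oplus\fp$ be the Cartan decomposition, and let $N\subset\fp$ be the $K$-orbit of a unit vector on an edge of a Weyl chamber. If the isotropy representation of $N$ is irreducible, then
\[
\lambda_1(N,Y)=\lambda_1(N,\R)=\dim N
\]
for every NPC space $Y$ with more than one point. This applies to the real, complex and quaternionic Grassmannians and to the Cayley plane.
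\end{corollary}

Because the constants are sharp, Garland's method can be applied to $G$ itself. Let $\fa\subset\fp$ be a maximal abelian subspace with root system $\Sigma$. The hyperplanes $\{\beta=m\}$, for $\beta\in\Sigma$ and $m\in\Z$, cut $\fa$ into simplices called alcoves. Fix an alcove $\mathcal A$ with vertices $x_0=0,x_1,\dots,x_r$, and fix a scale $t>0$. In section \ref{flatss} we attach to each vertex a compact subgroup $K_i$ that fixes the point $\exp(tx_i)K$ of $G/K$, with $K_0=K$. For $SL_n(\R)$, the group $K_i$ is the full stabilizer of that point.

\begin{theorem}[Flat Alcoves]\label{flat}
Let $G$ act continuously by isometries on an NPC space $Z$. Suppose that the distance between $\Fix(K_0)$ and $\Fix(K_1)$ is positive and is attained at $z_0\in\Fix(K_0)$ and $z_1\in\Fix(K_1)$. Then there are $\rho>0$ and a map $f:\mathcal A\to Z$ such that $f(x_0)=z_0$, $f(x_1)=z_1$, $f(x_i)\in\Fix(K_i)$ for all $i$, and
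\[
d(f(x),f(x'))=\rho\,|x-x'|\quad\text{for all }x,x'\in\mathcal A.
\]
\end{theorem}

\begin{remark}
By convexity, the distance is attained if every subset of $Z$ on which $K_0\cup K_1$ has bounded displacement is bounded. If the two fixed sets meet, then $G$ has a fixed point, because $K$ is a maximal subgroup. An action of a cocompact lattice on an NPC space $Y$ is covered by taking for $Z$ the space of equivariant $L^2$ maps $G\to Y$.
\end{remark}

Theorem \ref{flat} is a finite scale counterpart, on a single alcove, of the vanishing theorems of Mok--Siu--Yeung \cite{MSY} and Jost--Yau \cite{JY}. The Bochner method has been carried over to several special classes of singular targets, such as Euclidean buildings \cite{GS,BDM}; see the survey \cite{DMsurvey}. Fixed point theorems for actions on complexes of small dimension were obtained by other methods in \cite{FL,BBBS}. In contrast, $Z$ here has no cell structure and need not be locally compact or finite dimensional.

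The proof of Theorem \ref{main} uses one-parameter subgroups of $K$ and does not apply to finite buildings. For finite projective planes we prove the following by a separate argument.

\begin{theorem}[Finite Projective Planes]\label{finite}
Let $N$ be the incidence graph of a finite projective plane, with edges of length $\frac\pi3$. For every NPC space $Y$,
\[
\lambda_1(N,Y)\geq\alpha_0^2,\qquad \alpha_0=\frac3\pi\arccos\frac{\sqrt5-1}{2}=0.8637\ldots
\]
Consequently, an energy minimizing map from a domain in a locally finite $\tilde A_2$ building to a ball of radius less than $\frac\pi4$ in a CAT(1) space is locally H\"older continuous with exponent $\alpha_0$.
\end{theorem}

Two things are not proved here. We do not know whether $\alpha_0$ can be replaced by $1$, which would give Lipschitz regularity. We also do not prove that the alcove of Theorem \ref{flat} and its reflected copies fit together to form a flat of $Z$, so we do not claim superrigidity for all NPC targets.

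The new ingredient is Theorem \ref{linear}. For a compact Lie group acting on an NPC space, it produces a $1$-Lipschitz map to a Euclidean space that almost preserves the radius of a given orbit, and whose coordinates vanish on the fixed sets of one-parameter subgroups. On an apartment of $\Delta$, each coordinate then vanishes on a wall, and $r-1$ appears as the first Dirichlet eigenvalue of a hemisphere. The idea of mapping a cone to a Hilbert space without changing norms is due to Izeki and Nayatani \cite{IN}. They control the mean of the image, whereas we control its zero sets. Our coordinates come from a discrete heat flow, as in the work of Jost \cite{jost} and Mayer \cite{mayer}. The use of a flow to obtain a sharp constant is modeled on the proofs of Brascamp--Lieb inequalities in \cite{CLL,BCCT}. A nonlinear flow does not preserve centers of mass, and we overcome this by passing to a new tangent cone after every step. For unitary representations, angles between fixed sets are used in \cite{DJ,kassabov}.

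Section \ref{spaces} describes the buildings and collects facts about NPC spaces. Section \ref{orbitss} studies the energy of an orbit and its resolvent, and section \ref{linearss} proves the linearization theorem. Theorem \ref{main} and Corollary \ref{grass} are proved in section \ref{eigenss}, Theorem \ref{flat} in section \ref{flatss}, and Theorem \ref{finite} in section \ref{finitess}.

\section{Buildings and target spaces}\label{spaces}

Volume measures on compact spaces are normalized to have mass one. All actions are isometric and have continuous orbit maps.

\subsection{The building of a symmetric space}

We refer to \cite{helgason} for the structure theory used here. Give $\fk$ and $\fp$ the inner products coming from the Killing form. Let $M$ be the centralizer of $\fa$ in $K$, with Lie algebra $\fm$. For $\beta\in\Sigma$ put $\fk_\beta=\fk\cap(\fg_\beta+\fg_{-\beta})$. There is an orthogonal decomposition
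\begin{equation}\label{decomp}
\fk=\fm\oplus\bigoplus_{\beta>0}\fk_\beta .
\end{equation}
The set $\exp\fk_\beta$ fixes the wall $\ker\beta\subset\fa$ pointwise, and it contains a representative of the reflection in this wall. An orthonormal basis of $\fk$ is \emph{adapted} if each of its vectors lies in a summand of \eqref{decomp}.

Call $\Sigma'\subset\Sigma$ a \emph{subsystem} if it is the intersection of $\Sigma$ with an additive subgroup of $\fa^*$. Let $K(\Sigma')$ be the group generated by $M$ and the sets $\exp\fk_\beta$, $\beta\in\Sigma'$. It is an open subgroup of the normalizer in $K$ of the subalgebra $\fm\oplus\fa\oplus\bigoplus_{\beta\in\Sigma'}\fg_\beta$. Hence it is compact, and its Lie algebra is the corresponding part of \eqref{decomp}. It is the product of $M$ and its identity component, and $K(\Sigma)=K$.

The Tits building $\Delta$ is the unit sphere of $\fp$, regarded as the union of the apartments $k\cdot S$, where $k\in K$ and $S$ is the unit sphere of $\fa$. For an NPC space $Y$, the space $L^2(K,Y)$ is NPC. The group $K$ acts on it by $(h\cdot y)(k)=y(kh)$, and the fixed points are the constant maps. A map $f:\Delta\to Y$ is encoded by $F(a)(k)=f(k\cdot a)$. We use the Sobolev spaces and traces of Korevaar--Schoen \cite{KS}.

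\begin{definition}\label{energydef}
The map $f$ has \emph{finite energy} if $F\in W^{1,2}(S,L^2(K,Y))$ and, for each root $\beta$, the trace of $F$ on $S\cap\ker\beta$ is fixed by $\exp\fk_\beta$. We set
\[
\int_\Delta|\nabla f|^2=\int_S|\nabla F|^2,\qquad \int_\Delta d^2(f,Q)=\int_S\int_K d^2(f(k\cdot a),Q)\,dk\,da,
\]
and define $\lambda_1(\Delta,Y)$ by \eqref{rayleigh}.
\end{definition}

Thus the energy is the average of the energies on the apartments. The trace condition is the usual requirement that cells with a common face induce the same boundary values on it. Note that $F$ takes values in $\Fix(M)$.

\subsection{NPC spaces and their tangent cones}

The following facts can be found in \cite{BH,KS,sturm}. If $y_s$, $0\leq s\leq1$, is a geodesic in an NPC space $Z$, then
\begin{equation}\label{npc}
d^2(z,y_s)\leq(1-s)d^2(z,y_0)+s\,d^2(z,y_1)-s(1-s)d^2(y_0,y_1).
\end{equation}
Any four points satisfy the quadrilateral inequality
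\begin{equation}\label{quad}
d^2(y_1,y_3)+d^2(y_2,y_4)\leq d^2(y_1,y_2)+d^2(y_2,y_3)+d^2(y_3,y_4)+d^2(y_4,y_1).
\end{equation}

By a \emph{measure} on $Z$ we mean a probability measure with separable support and finite second moment. Its center of mass $b$ is the unique minimizer of $\int d^2(y,\cdot)\,d\mu(y)$, and $\Var\mu$ denotes the minimum. We have
\begin{equation}\label{varineq}
\int d^2(y,z)\,d\mu(y)\geq\Var\mu+d^2(b,z).
\end{equation}
For two maps $f,f'$ from a probability space to $Z$, the distance between their centers of mass is at most $\int d(f,f')$. If a compact group acts on $Z$, the center of mass $Py$ of the orbit of $y$ is the fixed point nearest to $y$. The map $P$ is $1$-Lipschitz.

On an NPC metric cone, write $|y|$ for the distance to the apex and put $2\langle y,z\rangle=|y|^2+|z|^2-d^2(y,z)$. Minimizing along the ray through $b$, and then using \eqref{varineq}, gives
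\begin{equation}\label{conevar}
\Var\mu=\int|y|^2d\mu-|b|^2,\qquad \int\langle y,z\rangle\,d\mu(y)\leq\langle b,z\rangle .
\end{equation}
The completed tangent cone $T_pZ$ is NPC. The map $\log_p:Z\to T_pZ$ is $1$-Lipschitz, and $|\log_py|=d(p,y)$. If $p$ is the center of mass of $\mu$, the first variation formula gives $\int\langle\log_py,\xi\rangle\,d\mu\leq0$ for all $\xi\in T_pZ$. Hence
\begin{equation}\label{center}
(\log_p)_*\mu\ \text{ has center of mass at the apex and variance }\Var\mu .
\end{equation}
A group that fixes $p$ acts on $T_pZ$, and $\log_p$ is equivariant. The orbit maps on $T_pZ$ are continuous because the multiples of the vectors $\log_py$ are dense.

We will need the following known inequality for round spheres.

\begin{lemma}\label{sphere}
If $n\geq1$ and $f\in W^{1,2}(\Sp^n,Z)$, then $n\Var(f)\leq\int|\nabla f|^2$.
\end{lemma}

\begin{proof}
In this proof volumes are not normalized. Assume that $f$ is non-constant. Let $Q$ be its center of mass and let $I=\int_{\Sp^n}d^2(f,Q)$. Let $u$ be the energy minimizing extension of $f$ to the unit ball of $\R^{n+1}$. The order function
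\[
\sigma\mapsto \frac{\sigma\int_{B(\sigma)}|\nabla u|^2}{\inf_{Q'}\int_{\partial B(\sigma)}d^2(u,Q')}
\]
is non-decreasing, and its limit at $0$ is at least $1$ \cite{GS,DM}. Thus the energy of $u$ is at least $I$. Compare $u$ with the map that sends $sx$ to the point at fraction $s$ of the geodesic from $Q$ to $f(x)$. By triangle comparison, this map has energy at most $\frac1{n+1}\big(I+\int|\nabla f|^2\big)$. The lemma follows.
\end{proof}

\section{The energy of an orbit}\label{orbitss}

In this section and the next, $L$ is a compact connected Lie group acting on an NPC space $Z$. Fix an $\mathrm{Ad}$-invariant inner product on its Lie algebra and an orthonormal basis $X_1,\dots,X_m$. Put
\[
\nu_X(y)=\sup_{s>0}\frac{d(y,e^{sX}y)}{s}=\lim_{s\to0^+}\frac{d(y,e^{sX}y)}{s}.
\]
The two expressions agree because the numerator is continuous and subadditive in $s$. Write $\nu_a=\nu_{X_a}$ and $\nu=(\nu_1,\dots,\nu_m)$, and define
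\[
E(y)=|\nu(y)|^2=\sum_a\nu_a^2(y)\in[0,\infty].
\]
Each $\nu_X$ is a supremum of continuous convex functions of $y$, so $\nu_X$ and $E$ are convex and lower semicontinuous. Equivariant $1$-Lipschitz maps do not increase $E$.

\begin{lemma}\label{basic}
The function $E$ is $L$-invariant and is finite on a dense set. Moreover,
\begin{equation}\label{crude}
d(y,Py)\leq\diam(L)\sqrt{E(y)}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $E(y)<\infty$. Using the coordinates $e^{s_1X_1}\cdots e^{s_mX_m}$ on $L$, we see that the orbit map of $y$ is Lipschitz. Since $e^{sX}e^{sX'}=e^{s(X+X')+O(s^2)}$, the function $X\mapsto\nu_X(y)$ is a seminorm. Apply \eqref{quad} to $y$, $e^{sX}y$, $e^{sX}e^{sX'}y$, $e^{sX'}y$, divide by $s^2$ and let $s\to0$. This gives
\[
\nu^2_{X+X'}(y)+\nu^2_{X-X'}(y)\leq2\nu_X^2(y)+2\nu^2_{X'}(y).
\]
Replacing $X,X'$ by $X+X',X-X'$ gives the reverse inequality. Thus $X\mapsto\nu_X^2(y)$ is a non-negative quadratic form with trace $E(y)$. Invariance follows from $\nu_X(ky)=\nu_{\mathrm{Ad}(k^{-1})X}(y)$. Every element of $L$ is $e^X$ for some $X$ with $|X|\leq\diam L$, and $d(y,e^Xy)\leq|X|\sqrt{E(y)}$. This proves \eqref{crude}.

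Now let $y$ be arbitrary. For a smooth probability density $\psi$ on $L$, let $y_\psi$ be the center of mass of $k\mapsto ky$ with respect to $\psi\,dk$. Then
\[
d(y_\psi,hy_\psi)\leq\diam(Ly)\,\|\psi-\psi(h^{-1}\cdot)\|_{L^1},
\]
so $E(y_\psi)<\infty$. As $\psi$ concentrates at the identity, $y_\psi\to y$.
\end{proof}

For $\tau>0$, the \emph{resolvent} $J_\tau y$ is the unique minimizer of $d^2(\cdot,y)+\tau E$ \cite{jost,mayer}. By Lemma \ref{basic}, $J_\tau$ is $L$-equivariant. Using $y$ as a competitor gives
\begin{equation}\label{step}
d^2(y,J_\tau y)\leq\tau\big(E(y)-E(J_\tau y)\big).
\end{equation}
It is well known that $J_\tau$ is $1$-Lipschitz. We need to keep track of the amount by which it contracts.

\begin{lemma}\label{contract}
For all $y,y'\in Z$,
\[
d^2(J_\tau y,J_\tau y')+2\tau\,|\nu(J_\tau y)-\nu(J_\tau y')|^2\leq d^2(y,y').
\]
\end{lemma}

\begin{proof}
Put $z=J_\tau y$ and $z'=J_\tau y'$, and let $z_s$ be the geodesic from $z$ to $z'$. By the convexity of each $\nu_a$, we have $E(z_s)\leq|(1-s)\nu(z)+s\nu(z')|^2$. Use $z_s$ as a competitor for $z$, apply \eqref{npc}, divide by $s$ and let $s\to0$. We obtain
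\[
d^2(z,y)+d^2(z,z')-d^2(z',y)\leq2\tau\,\nu(z)\cdot\big(\nu(z')-\nu(z)\big).
\]
Add the same inequality with the roles of $y$ and $y'$ exchanged:
\[
2d^2(z,z')+2\tau|\nu(z)-\nu(z')|^2\leq d^2(z',y)+d^2(z,y')-d^2(z,y)-d^2(z',y').
\]
By \eqref{quad}, the right hand side is at most $d^2(y,y')+d^2(z,z')$.
\end{proof}

On a cone, the corresponding estimate for the distance to the apex is an identity.

\begin{lemma}\label{coneid}
If $Z$ is a cone and $L$ fixes its apex, then
\[
|y|^2=|J_\tau y|^2+2\tau E(J_\tau y)+d^2(y,J_\tau y).
\]
\end{lemma}

\begin{proof}
Put $z=J_\tau y$. Since $E(sz)=s^2E(z)$, the function
\[
s\mapsto s^2|z|^2-2s\langle z,y\rangle+\tau s^2E(z)
\]
has a minimum at $s=1$. Hence $\langle z,y\rangle=|z|^2+\tau E(z)$. Substitute this into $d^2(y,z)=|y|^2+|z|^2-2\langle z,y\rangle$.
\end{proof}

\section{A linearization theorem}\label{linearss}

\begin{definition}\label{admdef}
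Let $\Phi=(\Phi_1,\dots,\Phi_m)$ be a map from $Z$ to an orthogonal sum of $m$ Hilbert spaces. We say that $\Phi$ is a \emph{linearization} if
\begin{itemize}
\item[(i)] $\Phi$ is $1$-Lipschitz,
\item[(ii)] the function $|\Phi|$ is $L$-invariant, and
\item[(iii)] $\Phi_a(y)=0$ whenever $y$ is fixed by the subgroup $\exp(\R X_a)$.
\end{itemize}
\end{definition}

A linearization vanishes on $\Fix(L)$, so $|\Phi(y)|\leq d(y,Py)$. The point of this section is that nothing need be lost in this inequality.

\begin{theorem}\label{linear}
Let $\mu$ be an $L$-invariant measure on $Z$ and let $\epsilon>0$. There exist a linearization $\Phi$ with values in a Euclidean space, an NPC space $Z'$ and an $L$-invariant map $\Psi:Z\to Z'$ such that
\begin{equation}\label{lin1}
d^2(\Psi y,\Psi y')+|\Phi(y)-\Phi(y')|^2\leq d^2(y,y')\quad\text{for all }y,y'\in Z,
\end{equation}
and
\begin{equation}\label{lin2}
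\Var(\Psi_*\mu)+\int|\Phi|^2d\mu\geq\Var\mu-\epsilon .
\end{equation}
\end{theorem}

\begin{proof}
We first make the energy finite. Using $Py$ as a competitor for $J_\sigma y$ gives
\[
d^2(y,J_\sigma y)+\sigma E(J_\sigma y)\leq d^2(y,Py).
\]
The right hand side is $\mu$-integrable. As $\sigma\to0$, we have $J_\sigma y\to y$ when $E(y)<\infty$, by \eqref{step}. The same then holds for every $y$, by density and Lemma \ref{contract}. By dominated convergence we may fix $\sigma$ so that $\mu_0=(J_\sigma)_*\mu$ satisfies
\begin{equation}\label{start}
\Var\mu_0\geq\Var\mu-\frac\epsilon3,\qquad e_0:=\int E\,d\mu_0<\infty .
\end{equation}
Then fix $\tau>0$ with $2\tau e_0\leq\frac\epsilon3$.

Set $Z_0=Z$. Suppose that we have an NPC space $Z_j$ with an action of $L$ and an invariant measure $\mu_j$. The center of mass $p_j$ of $\mu_j$ is fixed by $L$. Define
\[
Z_{j+1}=T_{p_j}Z_j,\qquad R_j=J_\tau\circ\log_{p_j}:Z_j\to Z_{j+1},\qquad \mu_{j+1}=(R_j)_*\mu_j,
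\]
where $J_\tau$ is the resolvent of the cone $Z_{j+1}$. Put $V_j=\Var\mu_j$ and $e_j=\int E\,d\mu_j$, and let
\[
\delta_j=\int d^2(\log_{p_j}y,R_jy)\,d\mu_j(y).
\]
Since $\log_{p_j}$ does not increase $E$, inequality \eqref{step} gives $\delta_j\leq\tau(e_j-e_{j+1})$.

By \eqref{center}, the measure $(\log_{p_j})_*\mu_j$ is centered at the apex of $Z_{j+1}$. The new center of mass therefore satisfies $|p_{j+1}|^2\leq\delta_j$. Lemma \ref{coneid} and \eqref{conevar} give
\[
V_j=\int|y|^2d\mu_{j+1}+2\tau e_{j+1}+\delta_j=V_{j+1}+|p_{j+1}|^2+2\tau e_{j+1}+\delta_j .
\]
Consequently,
\begin{equation}\label{telescope}
2\tau e_{j+1}\leq V_j-V_{j+1}\leq2\tau e_{j+1}+2\tau(e_j-e_{j+1}).
\end{equation}
The first inequality shows that $V_j$ is non-increasing and that $e_j\to0$. In the second the errors telescope, so that for every $n$,
\begin{equation}\label{total}
V_0\leq V_n+2\tau\sum_{j=1}^ne_j+\frac\epsilon3 .
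\end{equation}
By \eqref{crude}, $\sqrt{V_n}\leq\sqrt{\Var(P_*\mu_n)}+\diam(L)\sqrt{e_n}$. We may thus fix $n$ with
\begin{equation}\label{end}
V_n\leq\Var(P_*\mu_n)+\frac\epsilon3 .
\end{equation}

For $y\in Z$ put $y_0=J_\sigma y$ and $y_{j+1}=R_jy_j$. Define $Z'=Z_n$ and
\[
\Psi(y)=Py_n,\qquad \Phi_a(y)=\sqrt{2\tau}\,\big(\nu_a(y_1),\dots,\nu_a(y_n)\big)\in\R^n .
\]
Summing Lemma \ref{contract} over the $n$ steps gives \eqref{lin1}. The maps $y\mapsto y_j$ are equivariant. Hence $\Psi$ and $|\Phi|^2=2\tau\sum_jE(y_j)$ are invariant, and condition (iii) holds. Finally, $\int|\Phi|^2d\mu=2\tau\sum_{j=1}^ne_j$, so \eqref{lin2} follows from \eqref{start}, \eqref{total} and \eqref{end}.
\end{proof}

\begin{corollary}\label{exact}
For each $y\in Z$ there is a linearization $\Phi$ with $|\Phi(y)|=d(y,Py)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{linear} to the invariant measure on the orbit of $y$. The map $\Psi$ is constant on the orbit, so $|\Phi(y)|^2\geq d^2(y,Py)-\epsilon$. Let $\epsilon\to0$ and take an ultralimit of these maps, all of which vanish at $Py$. An ultralimit of Euclidean spaces is a Hilbert space, and the conditions of Definition \ref{admdef} pass to the limit.
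\end{proof}

\section{Eigenvalue estimates}\label{eigenss}

\subsection{The Tits building}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ have finite energy, and let $F:S\to Z=L^2(K,Y)$ be as in Definition \ref{energydef}. Let $\mu$ be the image of the measure on $K\times S$ under $(h,a)\mapsto h\cdot F(a)$. The center of mass of $\mu$ is fixed by $K$, so it is a constant map. Hence
\[
\Var\mu=\inf_{Q\in Y}\int_\Delta d^2(f,Q).
\]
Apply Theorem \ref{linear} with $L=K$ and an adapted basis. By \eqref{lin1},
\[
\int_S|\nabla F|^2\geq\int_S|\nabla(\Psi\circ F)|^2+\sum_a\int_S|\nabla(\Phi_a\circ F)|^2 .
\]
By Lemma \ref{sphere} and the invariance of $\Psi$, the first term on the right is at least $(r-1)\Var(\Psi_*\mu)$. If $X_a\in\fm$, then $\Phi_a\circ F=0$. If $X_a\in\fk_\beta$, then $\Phi_a\circ F$ has zero trace on the equator $S\cap\ker\beta$. The first Dirichlet eigenvalue of a hemisphere of $\Sp^{r-1}$ is $r-1$, so in either case
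\[
\int_S|\nabla(\Phi_a\circ F)|^2\geq(r-1)\int_S|\Phi_a\circ F|^2 .
\]
Since $|\Phi|$ is invariant, $\int_S|\Phi\circ F|^2=\int|\Phi|^2d\mu$. Thus \eqref{lin2} gives
\[
\int_\Delta|\nabla f|^2\geq(r-1)(\Var\mu-\epsilon).
\]
Letting $\epsilon\to0$ proves $\lambda_1(\Delta,Y)\geq r-1$.

For the reverse inequality, take a small non-zero linear function on $\fp$ and regard it as a map into a geodesic segment of $Y$. On each apartment it has mean zero, and its energy is $r-1$ times its squared $L^2$ norm.
\end{proof}

\subsection{Angles between fixed sets}

Let $\Sigma'$ be a subsystem that spans $\fa^*$, with Weyl group $W'$. Let $\omega,\omega'$ be distinct unit vectors in one closed chamber of $\Sigma'$, at angle $\theta\leq\frac\pi2$. Write $W'_\omega$ and $W'_{\omega'}$ for their stabilizers. We assume that
\begin{equation}\label{mutual}
\avg_{w\in W'_\omega}w\omega'=\cos\theta\;\omega,\qquad\avg_{w\in W'_{\omega'}}w\omega=\cos\theta\;\omega' .
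\end{equation}
This holds whenever $\omega$ and $\omega'$ lie on edges of the chamber, since the fixed space of $W'_\omega$ is then $\R\omega$, and similarly for $\omega'$.

\begin{lemma}\label{scalar}
Let $\beta\in\Sigma'$. Let $x$ and $x'$ be non-negative functions on the orbits $W'\omega$ and $W'\omega'$ that vanish on $\ker\beta$. Then
\[
\avg_{w\in W'}x(w\omega)\,x'(w\omega')\leq\cos\theta\,\big(\avg x^2\big)^{1/2}\big(\avg x'^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Regard $x$, $x'$, $u=|\beta(w\omega)|$ and $u'=|\beta(w\omega')|$ as functions of $w$. The vectors $w\omega$ and $w\omega'$ lie in one closed chamber, so $\beta$ does not take opposite signs on them. By \eqref{mutual}, on each coset $wW'_\omega$ where $u>0$, the average of $u'$ is therefore $u\cos\theta$. The symmetric statement holds on the cosets of $W'_{\omega'}$.

We have $xx'=0$ unless both $u$ and $u'$ are positive, and in that case
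\[
2xx'\leq x^2\frac{u'}{u}+x'^2\frac{u}{u'} .
\]
Averaging gives $2\avg xx'\leq\cos\theta\,(\avg x^2+\avg x'^2)$. Replace $x,x'$ by $sx,x'/s$ and optimize in $s$.
\end{proof}

In the next statement, linearizations are taken with respect to the identity component of $K(\Sigma')$ and an adapted basis of its Lie algebra.

\begin{proposition}\label{angle}
Let $K(\Sigma')$ act on an NPC space $Z$. Let $y$ be fixed by $K(\Sigma'\cap\omega^\perp)$ and let $y'$ be fixed by $K(\Sigma'\cap\omega'^\perp)$. Then every linearization $\Phi$ satisfies
\begin{equation}\label{cosine}
\begin{split}
d^2(y,y')&\geq\avg_{w\in W'}|\Phi(wy)-\Phi(wy')|^2\\
&\geq|\Phi(y)|^2+|\Phi(y')|^2-2\cos\theta\,|\Phi(y)|\,|\Phi(y')| .
\end{split}
\end{equation}
If $p$ is the point of $\Fix(K(\Sigma'))$ nearest to $y$, then
\begin{equation}\label{sine}
d(y,y')\geq\sin\theta\;d(y,p).
\end{equation}
If in addition $y,y'\neq p$, then the Alexandrov angle satisfies $\angle_p(y,y')\geq\theta$.
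\end{proposition}

\begin{proof}
Both points are fixed by $M$. We may therefore define $wy$ and $wy'$ using any representative of $w$, and we choose one in the identity component. The group $W'_\omega$ is generated by the reflections in the walls through $\omega$, so $wy$ depends only on $w\omega$. If $\beta\in\Sigma'$ and $\beta(w\omega)=0$, then $wy$ is fixed by $\exp\fk_\beta$. The same statements hold for $y'$.

The first inequality of \eqref{cosine} holds term by term. For the second, note that $\Phi_a$ vanishes at all the points $wy$ and $wy'$ if $X_a\in\fm$. If $X_a\in\fk_\beta$, then Lemma \ref{scalar} applies to $x=|\Phi_a(wy)|$ and $x'=|\Phi_a(wy')|$. Sum over $a$, and use the Cauchy--Schwarz inequality and the invariance of $|\Phi|$. This gives
\[
\avg_w\Phi(wy)\cdot\Phi(wy')\leq\cos\theta\,|\Phi(y)|\,|\Phi(y')|,
\]
and \eqref{cosine} follows.

The group $M$ fixes $y$ and normalizes the identity component. It therefore fixes the center of mass of the orbit of $y$ under that component, and this center is $p$. By Corollary \ref{exact} we may choose $\Phi$ with $|\Phi(y)|=d(y,p)$. The last line of \eqref{cosine} equals
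\begin{equation}\label{square}
\sin^2\theta\,|\Phi(y)|^2+\big(|\Phi(y')|-\cos\theta\,|\Phi(y)|\big)^2,
\end{equation}
which proves \eqref{sine}.

Finally, let $\xi,\xi'\in T_pZ$ be the unit vectors toward $y,y'$, and let $\gamma$ be the angle between them. We may assume that $\gamma<\frac\pi2$. By \eqref{center}, the fixed point nearest to $\xi$ is the apex. Applying \eqref{sine} in $T_pZ$ to $\xi$ and $(\cos\gamma)\xi'$ gives $\sin\gamma\geq\sin\theta$.
\end{proof}

For $G=SL_3(\R)$ we have $\theta=\frac\pi3$. In $Z=L^2(K,Y)$, a point $y$ as above is a map on the points of $\R P^2$, and $y'$ is a map on the lines. Taking for $y'(\ell)$ the center of mass of $y|_\ell$ in \eqref{sine} gives the inequality stated in the introduction.

\subsection{Grassmannians}

\begin{proof}[Proof of Corollary \ref{grass}]
Write $N=K\cdot\omega$ and $n=\dim N$. Let $\beta$ be the simple root with $\beta(\omega)>0$. The orthogonal projection of $\omega$ onto $\ker\beta$ is non-zero because $\Sigma$ is irreducible of rank at least two. It lies in the closed chamber because distinct simple roots have non-positive inner product. Write it as $\cos\theta\,\omega'$ with $|\omega'|=1$.

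The simple roots that vanish on $\omega'$ are $\beta$ and those orthogonal to $\beta$. Hence \eqref{mutual} holds with $\Sigma'=\Sigma$. Moreover, the orbit of $\omega$ under $H=K(\Sigma\cap\omega'^\perp)$ is its orbit under the compact part of the rank one subgroup of $\beta$. This orbit is a round sphere $N'\subset N$ with center $\cos\theta\,\omega'$ and radius $\sin\theta$.

Let $f:N\to Y$ have energy $e$. Define $y\in Z=L^2(K,Y)$ by $y(k)=f(k\cdot\omega)$, so that $d^2(y,Py)=\Var(f)$. The map $F:N\to Z$ given by $F(h\cdot\omega)=h\cdot y$ has a $K$-invariant pullback tensor with trace $e$. By irreducibility, this tensor is $\frac en$ times the metric of $N$. Thus $F$ is Lipschitz with constant $\sqrt{e/n}$. Let $y'$ be the center of mass of $F|_{N'}$, which is fixed by $H$. By \eqref{sine} and Lemma \ref{sphere},
\[
\sin^2\theta\,\Var(f)\leq d^2(y,y')=\Var(F|_{N'})\leq\sin^2\theta\;\frac en .
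\]
Therefore $\lambda_1(N,Y)\geq n$. The inclusion $N\subset\fp$ has energy $n$ and variance $1$, so $\lambda_1(N,Y)\leq\lambda_1(N,\R)\leq n$. The Grassmannians arise from the special linear groups over $\R$, $\mathbb C$ and $\mathbb H$, and the Cayley plane from $E_{6(-26)}$. (The projective lines are spheres and are covered by Lemma \ref{sphere}.)
\end{proof}

\section{Flat alcoves}\label{flatss}

For each vertex $x_i$ of the alcove $\mathcal A$, put
\[
\Sigma_i=\{\beta\in\Sigma:\beta(x_i)\in\Z\},\qquad K_i=\exp(tx_i)\,K(\Sigma_i)\,\exp(-tx_i).
\]
The subsystem $\Sigma_i$ spans $\fa^*$, and the vectors $x_j-x_i$, $j\neq i$, span the edges of one of its chambers. The set
\[
\Sigma_{ij}=\Sigma_i\cap(x_j-x_i)^\perp=\Sigma_j\cap(x_j-x_i)^\perp
\]
is symmetric in $i$ and $j$, and $K(\Sigma_{ij})$ commutes with $\exp t(x_j-x_i)$. Hence
\[
\exp(tx_i)\,K(\Sigma_{ij})\,\exp(-tx_i)\subset K_i\cap K_j .
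\]
We may therefore apply Proposition \ref{angle} to the action of $K_i$, with $y\in\Fix(K_j)$ and $y'\in\Fix(K_l)$, for any distinct $i,j,l$. The angle $\theta$ is then the angle at $x_i$ of the Euclidean triangle $x_ix_jx_l$.

The Alexandrov angles of a triangle in an NPC space are at most its comparison angles, and the latter add up to $\pi$. This gives the following observation.
\begin{itemize}
\item[$(*)$] If each angle of a triangle in $Z$ is at least the corresponding angle of a non-degenerate Euclidean triangle, then the angles are equal and the side lengths are proportional.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{flat}]
For $j\geq2$, let $z_j$ be the point of $\Fix(K_j)$ nearest to $z_0$. By hypothesis, $z_1$ is also the point of $\Fix(K_1)$ nearest to $z_0$, and $z_0$ is the point of $\Fix(K_0)$ nearest to $z_1$. Put $\rho=d(z_0,z_1)/|x_1|$.

We begin with the triangles $z_0z_1z_j$ for $j\geq2$. Inequality \eqref{sine} for $K_0$ shows that $z_j\neq z_1$, and for $K_1$ it shows that $z_j\neq z_0$. At each vertex of the triangle, one of the other two vertices has that vertex as its nearest fixed point. Proposition \ref{angle} thus bounds all three angles from below by those of $x_0x_1x_j$. By $(*)$,
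\begin{equation}\label{firstround}
d(z_0,z_j)=\rho|x_j|,\qquad\angle_{z_0}(z_1,z_j)=\theta_j,
\end{equation}
where $\theta_j$ is the angle between $x_1$ and $x_j$. Since $\Sigma$ is irreducible, $\theta_j<\frac\pi2$.

Next we treat the remaining edges. Let $\xi_j=\rho^{-1}\log_{z_0}z_j\in T_{z_0}Z$, so that $|\xi_j|=|x_j|$. By \eqref{center} and Corollary \ref{exact}, there is a linearization $\Phi$ of $T_{z_0}Z$ with $|\Phi(\xi_1)|=|x_1|$. For $j\geq2$, let $s_j\xi_j$ be the point nearest to $\xi_1$ on the ray through $\xi_j$. By \eqref{firstround},
\[
|s_j\xi_j|=|x_1|\cos\theta_j>0,\qquad d(\xi_1,s_j\xi_j)=|x_1|\sin\theta_j .
\]
Comparing with \eqref{cosine} and \eqref{square}, we find that $|\Phi(s_j\xi_j)|=|s_j\xi_j|$.

Let $s=\min\{1,s_2,\dots,s_r\}$. Since $\Phi$ is $1$-Lipschitz and vanishes at the apex, $|\Phi(s\xi_j)|=s|x_j|$ for every $j\geq1$. For distinct $i,j\geq1$, inequality \eqref{cosine} now gives
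\begin{equation}\label{secondround}
d^2(s\xi_i,s\xi_j)\geq\avg_w|\Phi(ws\xi_i)-\Phi(ws\xi_j)|^2\geq s^2|x_i-x_j|^2 .
\end{equation}
Thus $z_i\neq z_j$, and $\angle_{z_0}(z_i,z_j)$ is at least the angle between $x_i$ and $x_j$. Proposition \ref{angle} gives the corresponding bounds at $z_i$ and at $z_j$. By $(*)$,
\[
d(z_i,z_j)=\rho|x_i-x_j|\quad\text{for all }i,j .
\]
Since $\log_{z_0}$ is $1$-Lipschitz, equality holds throughout \eqref{secondround}. No term of the average exceeds the left hand side, so every term equals it. In particular,
\[
|\Phi(s\xi_i)-\Phi(s\xi_j)|=s|x_i-x_j| .
\]

It remains to fill in the simplex. By the theorem of Lang and Schroeder \cite{LS}, a Lipschitz map from a subset of a Euclidean space to an NPC space extends with the same Lipschitz constant. Extend $x_i\mapsto z_i$ to a $\rho$-Lipschitz map $f:\mathcal A\to Z$. Then
\[
x\mapsto s^{-1}\Phi\big(s\rho^{-1}\log_{z_0}f(x)\big)
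\]
is a $1$-Lipschitz map from $\mathcal A$ to a Hilbert space that preserves the distances between the vertices. Such a map is an affine isometry. Indeed, the image of $x=\sum c_ix_i$ must minimize the sum of the squared distances to the images of the vertices, with weights $c_i$. It follows that $d(f(x),f(x'))\geq\rho|x-x'|$, which completes the proof.
\end{proof}

\section{Finite projective planes}\label{finitess}

Let $N$ be the incidence graph of a finite projective plane of order $q$. We first prove a discrete inequality. Put $c_0=\frac{\sqrt5-1}{2}$, so that $c_0^2=1-c_0$.

\begin{lemma}\label{discrete}
Every map $f$ from the vertices of $N$ to an NPC space satisfies
\[
\avg_{x\in\ell}d^2(f(x),f(\ell))\geq2(1-c_0)\Var(f),
\]
where the average is over the incident pairs of a point $x$ and a line $\ell$.
\end{lemma}

\begin{proof}
Let $2(1-c)$ be the infimum of the left hand side over all NPC spaces and all maps of variance $1$. We must show that $c\leq c_0$, and we may assume that $c>0$. The infimum is attained in an ultralimit of a minimizing sequence. By \eqref{center}, we may assume that the minimizer $f$ maps into a cone and has center of mass at the apex. Then
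\[
\avg|f|^2=1,\qquad\avg_{x\in\ell}\langle f(x),f(\ell)\rangle=c .
\]

Fix a vertex $v$, and move $f(v)$ a distance $s$ along a geodesic to obtain a map $f_s$. The center of mass moves by $O(s)$. By \eqref{conevar} and the definition of $c$,
\[
c\,\avg|f_s|^2-\avg_{x\in\ell}\langle f_s(x),f_s(\ell)\rangle\geq-O(s^2),
\]
and the left hand side vanishes at $s=0$. As a function of $y=f_s(v)$, it is, up to an additive constant, a positive multiple of the convex function $\avg_{w\sim v}d^2(y,c^{-1}f(w))$. This function therefore has its minimum at $f(v)$. In other words,
\begin{equation}\label{eigen}
c f(v)\ \text{ is the center of mass of }\{f(w):w\sim v\}.
\end{equation}

Fix a point $z$ of the cone. Let $A$ and $B$ be the averages of $\langle f,z\rangle$ over the points and over the lines. By \eqref{conevar} and \eqref{eigen}, we have $A+B\leq0$ and $A\leq cB$. Hence $A\leq0$. Taking $z=f(\ell)$, we see that the average of $\langle f(x),f(\ell)\rangle$ over all pairs $(x,\ell)$ is non-positive. Its average over the incident pairs is positive, so
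\begin{equation}\label{far}
\avg_{x\notin\ell}d^2(f(x),f(\ell))\geq2 .
\end{equation}

If $x\notin\ell$, then $y\mapsto xy$ is a bijection from the points of $\ell$ to the lines through $x$. By \eqref{eigen} and the contraction property of centers of mass,
\[
c^2d^2(f(x),f(\ell))\leq\avg_{y\in\ell}d^2(f(xy),f(y)).
\]
Average over all pairs $x\notin\ell$. Each incident pair occurs $q^2$ times on the right. Using \eqref{far}, we obtain $2c^2\leq2(1-c)$, and hence $c\leq c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\theta=\frac\pi3\alpha_0$, so that $\cos\theta=c_0$. We claim that every finite energy curve $\gamma:[0,\frac\pi3]\to C$ in an NPC cone, with endpoints $y$ and $z$, satisfies
\begin{equation}\label{edge}
\int_0^{\pi/3}\big(|\gamma'|^2-\alpha_0^2|\gamma|^2\big)\,ds\geq\frac{\alpha_0}{\sin\theta}\Big(c_0\big(|y|^2+|z|^2\big)-2\langle y,z\rangle\Big).
\end{equation}
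For $C=\R^2$, the right hand side is the value of the integral on the solution of $\gamma''+\alpha_0^2\gamma=0$. This solution is the minimizer because $\theta<\pi$. In general, map each $v\in C$ to the point of $\R^2$ with polar coordinates $(|v|,\angle(v,y))$, using any reference direction if $y$ is the apex. This map is $1$-Lipschitz, and it preserves norms and inner products with $y$. The claim follows.

Let $f:N\to Y$ have finite energy, and let $Q$ be the center of mass of its values on the vertices. Apply \eqref{edge} to $\log_Q\circ f$ on each edge and sum. By \eqref{center} and Lemma \ref{discrete}, the sum of the right hand sides is non-negative. Since $\log_Q$ does not increase energy,
\[
\int_N|\nabla f|^2\geq\alpha_0^2\int_Nd^2(f,Q).
\]

For the regularity statement we use \cite[Theorem 1.2]{BFHMSZ} in dimension two. It says that an energy minimizing map into a ball of radius less than $\frac\pi4$ in a CAT(1) space $Y$ is locally Lipschitz away from the vertices. Near a vertex with link $N$, it is H\"older continuous with exponent $\alpha_0$ provided that $\lambda_1(N,T_QY)\geq\alpha_0^2$ for all $Q\in Y$. The vertex links of a locally finite $\tilde A_2$ building are incidence graphs of finite projective planes, and the tangent cones of a CAT(1) space are NPC. The estimate just proved therefore applies.
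\end{proof}

\end{document}
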